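\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{context}[theorem]{Context}

\newcommand{\rest}{{\restriction}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\cD}{{\mathscr D}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cT}{{\mathscr T}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\E}{\mathrel{E}}

\begin{document}

\title[Counting equivalence classes without Cohen reals]
{Counting the classes of $\Pi^1_2$ equivalence relations without Cohen reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

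\begin{abstract}
It is consistent that some lightface $\Delta^1_2$ equivalence relation on the
reals has exactly $\aleph_2$ classes, while the continuum is as large as we
wish. So the hypothesis on Cohen forcing cannot be omitted from the
Harrington--Shelah theorem on co-$\kappa$-Suslin equivalence relations, and
the $\Pi^1_2$ analogue of Silver's theorem is independent of ZFC.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{The Problem}

\begin{question}\label{q}
Suppose that a $\mathbf\Pi^1_2$ equivalence relation on the reals has more
than $\aleph_1$ classes. Is there a perfect set of pairwise inequivalent
reals? Are there at least $2^{\aleph_0}$ classes? More generally, what about
a co-$\kappa$-Suslin equivalence relation with more than $\kappa$ classes?
\end{question}

At the first projective level ZFC decides the matter. A coanalytic equivalence
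relation has countably many or perfectly many classes (Silver \cite{Si}), and
an analytic one has at most $\aleph_1$ or perfectly many (Burgess \cite{Bu}).
For $\mathbf\Sigma^1_2$ relations there is no such theorem, because a
$\mathbf\Pi^1_2$ set can have cardinality strictly between $\aleph_1$ and the
continuum (Harrington \cite{Ha}; see \cite{Mi}). The complement of a
$\mathbf\Pi^1_2$ relation is $\aleph_1$-Suslin, and here Silver's theorem does
generalize, under an additional hypothesis.

\begin{theorem}[Harrington--Shelah \cite{HS}; see also \cite{Sh202}]\label{hs}
Let $T$ be a tree on $\omega\times\omega\times\kappa$, with $\kappa$ infinite.
Assume that the complement $E$ of the projection of $T$ is an equivalence
relation, and that this remains true after adding a Cohen real. Then $E$ has
at most $\kappa$ classes or there is a perfect set of pairwise inequivalent
reals.
\end{theorem}

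Thus Question \ref{q} asks whether the clause on Cohen forcing is needed.
Shelah lists the consistency of co-$\kappa$-Suslin, and even $\Pi^1_2$,
equivalence relations with many classes among the subjects of an intended
sequel to \cite{Sh522}; see the introduction there, including the 2022
revision. We know of no published solution. In $\bL$ there is a $\Delta^1_2$
equivalence relation with countable classes and without perfectly many classes
(see \cite[Theorem 4.9]{Dr}), but it has only $\aleph_1$ classes.

We prove that the clause is needed.

\begin{theorem}\label{main}
Assume CH and let $\lambda=\lambda^{\aleph_0}>\aleph_2$. Some cofinality
preserving forcing notion forces that $2^{\aleph_0}=\lambda$ and that there is
an equivalence relation $E$ on ${}^\omega2$ such that:
\begin{enumerate}
\item[(a)] $E$ has exactly $\aleph_2$ classes;
\item[(b)] both $E$ and its complement are unions of $\aleph_1$ Borel sets,
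hence are $\aleph_1$-Suslin;
\item[(c)] if the ground model is $\bL$, then $E$ is lightface $\Delta^1_2$.
\end{enumerate}
\end{theorem}

As $\aleph_2<2^{\aleph_0}$, no perfect set consists of pairwise
$E$-inequivalent reals. It follows that a positive answer to Question \ref{q}
for $\mathbf\Pi^1_2$ relations is independent of
ZFC $+\ 2^{\aleph_0}>\aleph_2$; see \ref{indep}. No large cardinals are used.

\subsection{Outline of the Paper}

The forcing, defined in \S1, has two parts. One resembles an iteration of
length $\omega_2$ of widely branching trees, and supplies the $\aleph_2$
classes. The other resembles a product of $\lambda$ Sacks forcings. It makes
the continuum large, and must be prevented from supplying more classes. In \S2
we prove the fusion lemma used for this.

The main work is in \S3. We consider Borel equivalence relations together with
Borel quasi-orders in which each point has only countably many classes below
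it. We may enlarge both, subject to one promise: comparable points which are
inequivalent stay inequivalent. Lemma \ref{glue} says that any two reals of
the extension can be made comparable. In its proof we glue together the values
which a name takes as the Sacks coordinates vary.

In \S4 we do this $\aleph_1$ times. The quasi-order becomes total, so there
are at most $\aleph_2$ classes, and inequivalence is witnessed at a countable
stage, just as equivalence is. The glued sets are too narrow to contain a new
generic of the first part, so there are at least $\aleph_2$ classes.

\subsection{Comments on the Methods}

Our forcing is a variant of the iteration of Sacks forcing along a partial
order, due to Groszek--Jech \cite{GJ} and studied by Kanovei \cite{Ka}. The
use of different rates of branching, separated by slaloms, is familiar from
Goldstern--Shelah \cite{GS}. The total quasi-order imitates a known property
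of the iterated Sacks model: of any two reals, one is the image of the other
under one of $\aleph_1$ fixed continuous functions (Hart--van der Steeg
\cite{HvS}; see also \cite{CP}). Lemma \ref{thin} is a relative of Mycielski's
theorem \cite{My}. The use of transitivity in $(*)_2$ of \S3 is like that in
Harrington's proof of Silver's theorem (see \cite{Mi}). We prove what we need
of all this. Otherwise the proof of Theorem \ref{main} uses only standard
facts, for which see \cite{J}.

In forcing, $p\le q$ means that $q$ is stronger. Borel sets and functions are
reinterpreted in extensions by their codes.

\section{The forcing}

\begin{context}
We assume CH and fix $\lambda=\lambda^{\aleph_0}>\aleph_2$. Let
$Y=\prod_{n<\omega}2^{n+1}$, where $2^{n+1}$ is a natural number. This space
is recursively homeomorphic to ${}^\omega2$, and we shall construct $E$ on $Y$.
\end{context}

\begin{definition}
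1) Let $I=I_0\cup I_1$, where $I_0=\{0\}\times\omega_2$ and
$I_1=\{1\}\times\lambda$. Its members are \emph{coordinates}. Let $j\le_I i$
mean that $j=i$, or that $j=(0,\alpha)$ and $i=(0,\beta)$ with $\alpha<\beta$.

\noindent
2) A \emph{variable} is a pair $(i,n)\in I\times\omega$; its \emph{level} is
$n$. Let $N(i,n)=2^{n+1}$ for $i\in I_0$ and $N(i,n)=2$ for $i\in I_1$. For a
set $A$ of variables let $X(A)=\prod_{v\in A}N(v)$, with the product topology.

\noindent
3) $A|n$ is the set of members of $A$ of level $<n$. For $x\in X(A)$, let
$x|n$ be its restriction to $A|n$. For $w\subseteq I$, let $x\rest w$ be its
restriction to $A\cap(w\times\omega)$.

\noindent
4) The \emph{past} of $(i,n)$ is $\{(j,m):j\le_I i,\ m<n\}$. A \emph{rule for
$v$ over $A$} is a function from $X(A\cap\mathrm{past}(v))$ to $N(v)$. A point
\emph{obeys} the rule if its value at $v$ is the one which the rule computes
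from its values on $A\cap\mathrm{past}(v)$.
\end{definition}

Being in the past is transitive, so substituting rules into rules gives rules.

\begin{definition}
1) A condition $p\in\bbP$ consists of:
\begin{enumerate}
\item[(a)] a non-empty countable set $u_p\subseteq I$;
\item[(b)] a set $A_p\subseteq u_p\times\omega$ of \emph{free} variables,
with at most one on each level and infinitely many at each $i\in u_p$;
\item[(c)] a rule over $A_p$ for each variable in
$(u_p\times\omega)\setminus A_p$.
\end{enumerate}
2) $[p]$ is the set of points of $X(u_p\times\omega)$ obeying these rules.

\noindent
3) $p\le q$ when $u_p\subseteq u_q$ and $x\rest u_p\in[p]$ for every $x\in[q]$.

\noindent
4) A \emph{thinning} of $p$ is a condition $q$ obtained as follows. Keep
$u_q=u_p$, choose $A_q\subseteq A_p$ satisfying (b), and add a rule over $A_p$
for each member of $A_p\setminus A_q$. By recursion on the level, rewrite all
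rules as rules over $A_q$.

\noindent
5) For $\sigma\in X(A_p|n)$, let $p^\sigma$ be the thinning which gives the
variables in $A_p|n$ the constant values prescribed by $\sigma$.
\end{definition}

Each rule involves finitely many variables, and restriction to $A_p$ is a
homeomorphism from $[p]$ onto $X(A_p)$. If $p\le q$, then
$A_q\cap(u_p\times\omega)\subseteq A_p$, since the value of a free variable is
not determined by the values on lower levels.

Any $i\in I\setminus u_p$ can be added to $u_p$: thin $p$ so that infinitely
many levels have no free variable, and use those levels for $i$. By part (5),
any given variable is constant on $[p]$ for a dense set of $p$. So a generic
filter $G$ determines a point $g\in X(I\times\omega)$, and $g\rest u_p\in[p]$
for $p\in G$. Write $g_p$ for the restriction of $g$ to $A_p$. If $p\in G$ and
$\sigma=g_p|n$, then $p^\sigma\in G$, since every extension of $p$ which gives
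these constant values to $A_p|n$ extends $p^\sigma$.

\begin{claim}\label{read}
1) Let $p\in\bbP$ and let $\dot\tau_k$, for $k<\omega$, be names of ordinals.
There are $q\ge p$ and $n_k<\omega$ such that $q^\sigma$ decides $\dot\tau_k$
for every $k$ and every $\sigma\in X(A_q|n_k)$.

\noindent
2) $\bbP$ preserves $\aleph_1$. If $\dot y^0,\dot y^1$ are names of members of
$Y$, then for a dense set of $q$ there are continuous $f^0,f^1:X(A_q)\to Y$
such that $q$ forces $\dot y^\iota=f^\iota(g_q)$ for $\iota=0,1$.
\end{claim}

\begin{proof}
Part (2) follows from part (1). Write $p\le_n q$ when $p\le q$ and
$A_p|n=A_q|n$. First,
\begin{enumerate}
\item[$(*)$] if $\sigma\in X(A_p|n)$ and $\dot\tau$ names an ordinal, then
there is $p'$ with $p\le_n p'$ such that $(p')^\sigma$ decides $\dot\tau$.
\end{enumerate}
[Why? Choose $r\ge p^\sigma$ deciding $\dot\tau$, with $A_r|n=\emptyset$. Let
$u_{p'}=u_r$ and $A_{p'}=(A_p|n)\cup A_r$. For variables in
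$(u_p\times\omega)\setminus A_p$ keep the rules of $p$. For the remaining
non-free variables use the rules of $r$. After substitution this is a
condition, and $p\le_n p'$. The conditions $r$ and $(p')^\sigma$ have the same
free variables and $[r]\subseteq[(p')^\sigma]$, so they are equal.]

Let $p_0=p$. Given $p_k$, fix an enumeration of $u_{p_k}$. Choose $n_k$, above
the earlier $n_l$, so large that each of the first $k$ members of each
$u_{p_l}$, for $l\le k$, has at least $k$ variables in $A_{p_k}|n_k$. Finitely
many uses of $(*)$ give $p_{k+1}$ such that $p_k\le_{n_k}p_{k+1}$ and
$p_{k+1}^\sigma$ decides $\dot\tau_k$ for all $\sigma\in X(A_{p_k}|n_k)$.

Put $u_q=\bigcup_k u_{p_k}$ and $A_q=\bigcup_k(A_{p_k}|n_k)$. A variable
$(i,n)\in(u_q\times\omega)\setminus A_q$ has the same rule in all $p_k$ with
$i\in u_{p_k}$ and $n<n_k$; give it this rule in $q$. Then $q$ is a condition
and $p_k\le_{n_k}q$ for all $k$, so $q$ is as required.
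\end{proof}

\begin{claim}\label{cc}
$\bbP$ satisfies the $\aleph_2$-c.c., preserves cofinalities, and forces
$2^{\aleph_0}=\lambda$.
\end{claim}

\begin{proof}
Given $\aleph_2$ conditions, by CH we may assume that the sets $u_p$ form a
$\Delta$-system with root $u$. After discarding at most $\aleph_1$ conditions,
every member of $(u_p\setminus u)\cap I_0$ is above all of $u\cap I_0$. By CH
again, two of the conditions, say $p$ and $p'$, are isomorphic by a bijection
$\pi:u_p\to u_{p'}$ which fixes $u$ pointwise and preserves $I_0,I_1$ and
$\le_I$. Their rules at coordinates in $u$ involve only coordinates in $u$,
and hence coincide.

For each $i\in u_p\setminus u$ divide $\{n:(i,n)\in A_p\}$ into two infinite
sets. Thin $p$ by setting $(i,n)$ to $0$ on the first set, and thin $p'$ by
setting $(\pi(i),n)$ to $0$ on the second. The union of the two thinnings is a
condition extending $p$ and $p'$. This proves the chain condition, and with
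\ref{read} it gives preservation of cofinalities.

There are $\lambda$ conditions, so $2^{\aleph_0}\le\lambda$ in the extension
by \ref{read}(2). For distinct $i,j\in u_p\cap I_1$ and $(i,n)\in A_p$, we can
first fix the value of $(j,n)$ and then give $(i,n)$ the other value. Thus the
reals $g(i,\cdot)$, for $i\in I_1$, are distinct.
\end{proof}

\section{Thinning and slaloms}

\begin{definition}\label{box}
Fix $p\in\bbP$, and write $u=u_p$, $A=A_p$, $\Omega=X(A)$. For a thinning $q$
of $p$, we regard $[q]$ as a compact subset of $\Omega$, by restriction.

\noindent
1) A \emph{box} is a set $U_\sigma=\{x\in\Omega:x|n=\sigma\}$, where
$n<\omega$ and $\sigma\in X(A|n)$. A family of boxes is \emph{dense open} if
every box includes a member, and every box included in a member is a member.

\noindent
2) For $\sigma,\tau\in X(A|n)$ let
\begin{align*}
w(\sigma,\tau)&=\{i\in u:\sigma\rest\{j\}=\tau\rest\{j\}
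\text{ for all }j\le_I i\},\\
T(\sigma,\tau)&=\{(x,y)\in U_\sigma\times U_\tau:
x\rest w(\sigma,\tau)=y\rest w(\sigma,\tau)\}.
\end{align*}
\end{definition}

\begin{lemma}[The thinning lemma]\label{thin}
In the notation of \ref{box}, assume:
\begin{enumerate}
\item[(a)] $\langle i_k:k<\omega\rangle$ lists $u$, each member appearing
infinitely often;
\item[(b)] $\cD_k$ is a dense open family of boxes, for $k<\omega$;
\item[(c)] $C_l\subseteq\Omega\times\Omega$ is closed, for $l<\omega$.
\end{enumerate}
Then there are $n_0<n_1<\cdots$ and a thinning $q$ of $p$, with
$A_q=\{(i_k,n_k):k<\omega\}$, such that for all $x,y\in[q]$ and all $k$:
\begin{enumerate}
\item[$(\alpha)$] $U_{x|n_k}\in\cD_k$;
\item[$(\beta)$] if $l\le k$ and $(x,y)\in C_l$, then
$T(x|n_k,y|n_k)\subseteq C_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
An \emph{approximation of height $n$} declares some variables in $A|n$ to be
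free, and gives rules over $A$ for the others. Its \emph{solutions} are the
finitely many members of $X(A|n)$ which obey these rules. To \emph{raise} it
is to increase its height, keeping the old rules and adding no free variables.

After raising, each old solution $\sigma$ extends to a unique new solution
$\sigma'$. Moreover $w(\sigma',\tau')=w(\sigma,\tau)$, since $w(\sigma,\tau)$
is downward closed in $u$ and rules refer only to the past. Hence
$T(\sigma',\tau')\subseteq T(\sigma,\tau)$. We also have:
\begin{enumerate}
\item[$\boxplus$] if $\sigma,\tau$ are solutions at height $n$,
$(x,y)\in T(\sigma,\tau)$ and $n'\ge n$, then we can raise to height $n'$ so
that $x|n'$ and $y|n'$ are solutions.
\end{enumerate}
[Why? For $(i,m)\in A$ with $n\le m<n'$, use the following rule. Its value is
$x(i,m)$ if the input agrees with $\sigma$ at every $(j,m')\in A|n$ with
$j\le_I i$, and is $y(i,m)$ otherwise. Clearly $x$ obeys it. On the input $y$
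the first case occurs only if $i\in w(\sigma,\tau)$, and then
$x(i,m)=y(i,m)$. So $y$ obeys it too.]

Start at height $0$. At step $k$, first use $\boxplus$ with $\sigma=\tau$ and
$x=y$, once for each solution, to put the box of every solution into $\cD_k$.
Next go through all pairs $(\sigma,\tau)$ of solutions, always using their
current extensions, and all $l\le k$. If some $(x,y)\in T(\sigma,\tau)$ is
outside $C_l$, choose $n'$, at least the current height, such that
$U_{x|n'}\times U_{y|n'}$ misses $C_l$, and apply $\boxplus$.

After these finitely many moves, for all solutions $\sigma,\tau$ and all
$l\le k$, either $T(\sigma,\tau)\subseteq C_l$ or $U_\sigma\times U_\tau$
misses $C_l$. All this is preserved by raising. Finally raise to a height
$n_k$ with $(i_k,n_k)\in A$, and pass to height $n_k+1$ by declaring this
variable free. The union of the approximations gives $q$.
\end{proof}

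\begin{conclusion}\label{cont}
Given countably many Borel functions from $X(A_p)$ to Polish spaces, there is
a thinning $q$ of $p$ such that all their restrictions to $[q]$ are continuous.
\end{conclusion}

\begin{proof}
Their restrictions to some set $\bigcap_kO_k$, with each $O_k$ dense and open,
are continuous. Apply \ref{thin} with $\cD_k$ the family of boxes included in
$O_k$.
\end{proof}

\begin{definition}
A \emph{slalom function} on a Polish space $W$ is a Borel function
$t:W\to\prod_n\mathcal P(2^{n+1})$ such that, for some $e<\omega$, we have
$|t(z)(n)|\le(n+2)^e$ for all $z$ and $n$. We say that $t(z)$ \emph{captures}
$y\in Y$ if $y(n)\in t(z)(n)$ for all $n$.
\end{definition}

For $\alpha<\omega_2$ let $y_\alpha=g((0,\alpha),\cdot)$, a member of $Y$ in
$\bV[G]$.

\begin{claim}\label{escape}
If $t\in\bV$ is a slalom function on $Y$ and $\alpha<\beta<\omega_2$, then it
is forced that $t(y_\alpha)$ does not capture $y_\beta$.
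\end{claim}

\begin{proof}
Let $i=(0,\alpha)$ and $j=(0,\beta)$, and let $p$ be a condition with
$i,j\in u_p$. Choose $(j,n)\in A_p$ with $2^{n+1}>(n+2)^e$, where $e$ is an
exponent for $t$. The restriction $p^-$ of $p$ to the coordinates $\le_I i$ is
a condition. The function $x\mapsto t(x(i,\cdot))(n)$ on $[p^-]$ is Borel and
has finite range. By \ref{cont}, followed by fixing finitely many free
variables, it has a constant value $S$ on some thinning of $p^-$.

Add the rules of this thinning to $p$, and give $(j,n)$ a constant value in
$2^{n+1}\setminus S$. By $\mathbf\Pi^1_1$ absoluteness, the resulting
condition forces $y_\beta(n)\notin S=t(y_\alpha)(n)$.
\end{proof}

\section{Gluing and comparability}

We allow countably many auxiliary copies of $Y$. Their points will serve as
representatives of the glued classes.

\begin{definition}\label{system}
1) A \emph{system} is a tuple $\bs=(W,\Phi,H,\cT)$ such that:
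\begin{enumerate}
\item[(a)] $W=\delta\times Y$ for some $0<\delta<\omega_1$, with the topology
of a disjoint sum; we identify $Y$ with $\{0\}\times Y$;
\item[(b)] $\Phi$ and $H$ are countable sets of Borel functions from $W$ to
$W$, both containing the identity;
\item[(c)] the relation $E=E_\bs$ is transitive, where $z'\E z$ means that
$\varphi(z')=\varphi(z)$ for some $\varphi\in\Phi$;
\item[(d)] the relation ${\preceq}={\preceq_\bs}$ is transitive, where
$z'\preceq z$ means that $z'\E h(z)$ for some $h\in H$;
\item[(e)] $\cT$ is a countable set of slalom functions on $W$, and whenever
$y\in Y$ and $y\E z$, there is $t\in\cT$ such that $t(z)$ captures $y$.
\end{enumerate}
2) For systems $\bs,\bs'$ let $\bs\le\bs'$ mean:
\begin{enumerate}
\item[(a)] $W_\bs\subseteq W_{\bs'}$, $E_\bs\subseteq E_{\bs'}$ and
${\preceq_\bs}\subseteq{\preceq_{\bs'}}$;
\item[(b)] if $z'\preceq_\bs z$ and $z'\mathrel{E_{\bs'}}z$, then
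$z'\mathrel{E_\bs}z$.
\end{enumerate}
\end{definition}

So $E$ is a Borel equivalence relation and $\preceq$ is a Borel quasi-order
including it. In particular $\preceq$ is $E$-invariant in each argument.
Whenever we enlarge $W$, we extend the members of $\Phi\cup H$ by the identity
and the members of $\cT$ by sequences of empty sets. This adds only the new
diagonal pairs to $E$ and $\preceq$.

\begin{observation}\label{chain}
Systems exist, $\le$ is transitive, and every countable increasing chain of
systems has an upper bound.
\end{observation}

\begin{proof}
For a first system take $W=Y$, $\Phi=H=\{\mathrm{id}\}$ and the single slalom
function $t(y)(n)=\{y(n)\}$. Transitivity is immediate. For a chain, take the
union of the spaces and collect all the functions, extended as above. The
resulting $E$ is the union of the equivalence relations in the chain. If
$z'\E h(z)$, then in a sufficiently late member of the chain $z'$ is
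equivalent to $h(z)$, and $h(z)$ is below $z$. So the resulting $\preceq$ is
the union of the quasi-orders. All the requirements follow.
\end{proof}

\begin{lemma}[The gluing lemma]\label{glue}
Let $\bs$ be a system, let $p\in\bbP$, and let $f^0,f^1:X(A_p)\to Y$ be
continuous. There are a system $\bs'\ge\bs$ and a thinning $q$ of $p$ such
that $f^0(x)$ and $f^1(x)$ are $\preceq_{\bs'}$-comparable for every $x\in[q]$.
\end{lemma}

\begin{proof}
Write $\bs=(W,\Phi,H,\cT)$ with $W=\delta\times Y$.

\medskip\noindent
\underline{Stage A}: Choosing $q$.

Let $\cF=\{h\circ f^\iota:h\in H,\ \iota<2\}$, listed as
$\langle f_k:k<\omega\rangle$. By \ref{cont}, after replacing $p$ by a
thinning we may assume that $\varphi\circ f$ and $t\circ f$ are continuous for
all $f\in\cF$, $\varphi\in\Phi$ and $t\in\cT$. Use the notation of \ref{box},
and put $a=u\cap I_0$ and $b=u\cap I_1$. Transitivity of $\preceq$ gives:
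\begin{enumerate}
\item[$(*)_1$] if $f\in\cF$, $x\in\Omega$ and $z\preceq f(x)$, then
$z\E f'(x)$ for some $f'\in\cF$.
\end{enumerate}

For $f\in\cF$, a box $U$ and $w\subseteq u$, say that \emph{$w$ determines $f$
on $U$} if
\[
x,y\in U\text{ and }x\rest w=y\rest w\quad\Longrightarrow\quad f(x)\E f(y).
\]
This holds for $w=u$, and persists when $w$ grows or $U$ shrinks. As $a$ is
well ordered, there is a least initial segment $c(f,U)$ of $a$ such that
$c(f,U)\cup b$ determines $f$ on $U$.

List $\{t\circ f:t\in\cT,\ f\in\cF\}$ as $\langle r_l:l<\omega\rangle$, and
choose $\langle i_k:k<\omega\rangle$ as in \ref{thin}(a). Let $\cD_k$ consist
of the boxes $U$ such that:
\begin{enumerate}
\item[(i)] $c(f_k,U')=c(f_k,U)$ for every box $U'\subseteq U$;
\item[(ii)] for each $l\le k$, if $u\setminus\{i_k\}$ determines $f_l$ on some
box included in $U$, then it determines $f_l$ on $U$;
\item[(iii)] for $l\le k$ and $n\le2^k$, the function $x\mapsto r_l(x)(n)$ is
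constant on $U$.
\end{enumerate}
These are finitely many dense open requirements, so $\cD_k$ is dense open. Let
$\langle C_l:l<\omega\rangle$ list the closed sets
\[
\{(x,y):\varphi(f(x))=\varphi(f'(y))\}\qquad(\varphi\in\Phi,\ f,f'\in\cF).
\]
Let $q$ and $\langle n_k:k<\omega\rangle$ be given by \ref{thin}.

We shall use two properties of $[q]$. First, if $x,y\in[q]$, and $d=a$ or
$d\subseteq b$, then the point which agrees with $x$ at coordinates in $d$ and
with $y$ elsewhere belongs to $[q]$. Indeed no rule connects $d$ with its
complement. Second, the lowest variable at which two distinct points of $[q]$
differ is free in $q$, so it is one of the $(i_m,n_m)$.

A \emph{cell} is a pair $\chi=(k,\sigma)$ with $\sigma=x|n_k$ for some
$x\in[q]$. For such a cell put
\[
f_\chi=f_k,\qquad U_\chi=U_\sigma,\qquad D_\chi=U_\sigma\cap[q],\qquad
c_\chi=c(f_k,U_\sigma).
\]
There are countably many cells. Fix a list of them of length $\omega$.

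\medskip\noindent
\underline{Stage B}: Equivalence and comparability on a cell.

Let $\chi=(k,\sigma)$ be a cell.
\begin{enumerate}
\item[$(*)_2$] Suppose $x\in D_\chi$, $y\in[q]$, $f\in\cF$ and
$f_\chi(x)\E f(y)$. Then for every sufficiently large $K$:
\begin{enumerate}
\item[(a)] $f_\chi(x')\E f(y')$ for all $(x',y')\in T(x|n_K,y|n_K)$;
\item[(b)] $w(x|n_K,y|n_K)$ determines $f_\chi$ on $U_{x|n_K}$.
\end{enumerate}
\end{enumerate}
[Why? Some $\varphi\in\Phi$ has $\varphi(f_\chi(x))=\varphi(f(y))$. Apply
\ref{thin}$(\beta)$ to the corresponding $C_l$ to get (a). For (b), let
$w=w(x|n_K,y|n_K)$, and let $x',x''\in U_{x|n_K}$ agree on $w$. Let $y'$ agree
with them on $w$ and with $y$ elsewhere. Both $(x',y')$ and $(x'',y')$ belong
to $T(x|n_K,y|n_K)$, so $f_\chi(x')\E f(y')\E f_\chi(x'')$.]

\begin{enumerate}
\item[$(*)_3$] Under the assumptions of $(*)_2$ we have
$x\rest c_\chi=y\rest c_\chi$.
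\end{enumerate}
[Why? Otherwise let $i\in c_\chi$ be the least coordinate in $a$ at which
$x,y$ differ. For large $K\ge k$ we have
$w(x|n_K,y|n_K)\cap a=\{j\in a:j<_I i\}$. By $(*)_2$(b),
$c(f_k,U_{x|n_K})$ is then a proper initial segment of $c_\chi$. This
contradicts (i) for $U_\chi\in\cD_k$.]

The next statement is what allows us to keep the promise in
\ref{system}(2)(b).
\begin{enumerate}
\item[$(*)_4$] If $x,y\in D_\chi$, $x\rest c_\chi=y\rest c_\chi$ and
$f_\chi(x)\preceq f_\chi(y)$, then $f_\chi(x)\E f_\chi(y)$.
\end{enumerate}
[Why? Replacing $y\rest a$ by $x\rest a$ keeps $y$ in $D_\chi$ and does not
change $y\rest(c_\chi\cup b)$. So it does not change the class of $f_\chi(y)$,
and we may assume $x\rest a=y\rest a$. By $(*)_1$ there is $f\in\cF$ with
$f_\chi(x)\E f(y)$. Fix $K\ge k$ as in $(*)_2$. Let $d\subseteq b$ be the
finite set of coordinates at which $x|n_K$ and $y|n_K$ differ. Then
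$w(x|n_K,y|n_K)=u\setminus d$.

For $d'\subseteq d$, let $y_{d'}\in D_\chi$ agree with $x$ on $d'$ and with
$y$ elsewhere. As $(y_d,y)\in T(x|n_K,y|n_K)$, we have
\[
f_\chi(y_d)\E f(y)\E f_\chi(x).
\]
Since $y_\emptyset=y$, it suffices to find, for every $d'\subsetneq d$, some
$j\in d\setminus d'$ with $f_\chi(y_{d'})\E f_\chi(y_{d'\cup\{j\}})$.

The lowest variable at which $y_{d'}$ and $x$ differ is some $(i_m,n_m)$. Here
$k\le m<K$ and $i_m\in d\setminus d'$. Take $j=i_m$. By $(*)_2$(b), the set
$u\setminus\{j\}$ determines $f_k$ on $U_{x|n_K}$. By (ii) for
$U_{x|n_m}\in\cD_m$, it determines $f_k$ on $U_{x|n_m}$. Both $y_{d'}$ and
$y_{d'\cup\{j\}}$ belong to this box, and they differ only at the coordinate
$j$, as required.]

\medskip\noindent
\underline{Stage C}: The gluing map.

Let
\[
Z_\chi=\{z\in W:z\E f_\chi(x)\text{ for some }x\in D_\chi\},\qquad
Z=\bigcup_\chi Z_\chi.
\]
These sets are $E$-invariant. They are Borel, because $Z_\chi$ is the union
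over $\varphi\in\Phi$ of the $\varphi$-preimages of the compact sets
$(\varphi\circ f_\chi)[D_\chi]$. Also $f(x)\in Z$ for all $f\in\cF$ and
$x\in[q]$.

Let $J$ be the set of pairs $(\chi,\rho)$, where $\chi$ is a cell and
$\rho\in X(A\cap(c_\chi\times\omega))$. Define a quasi-order on $J$ by
\[
(\chi',\rho')\sqsubseteq(\chi,\rho)\quad\Longleftrightarrow\quad
c_{\chi'}\subseteq c_\chi\text{ and }\rho'=\rho\rest c_{\chi'}.
\]
For $z\in Z$, take the first $\chi$ with $z\in Z_\chi$, take $x\in D_\chi$
with $z\E f_\chi(x)$, and put
\[
\psi(z)=(\chi,x\rest c_\chi).
\]
By $(*)_3$ this does not depend on $x$. The function $\psi:Z\to J$ is constant
on each $E$-class. Its graph is analytic, so it is Borel.
\begin{enumerate}
\item[$(*)_5$] If $z\in Z$ and $z'\preceq z$, then $z'\in Z$ and
$\psi(z')\sqsubseteq\psi(z)$.
\end{enumerate}
[Why? Let $\psi(z)=(\chi,x\rest c_\chi)$, where $\chi=(k,\sigma)$,
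$x\in D_\chi$ and $z\E f_\chi(x)$. By $(*)_1$, $z'\E f(x)$ for some
$f\in\cF$, so $z'\in Z$. Write $\psi(z')=(\chi',\rho')$. By $(*)_3$ for the
cell $\chi'$ we have $\rho'=x\rest c_{\chi'}$.

It remains to show $c_{\chi'}\subseteq c_\chi$. If not, let
$i\in c_{\chi'}\setminus c_\chi$. Change the value of $x$ at one variable
$(i,n)\in A_q$ with $n\ge n_k$, and recompute the non-free variables by the
rules of $q$. The resulting point $\tilde x$ lies in $D_\chi$ and agrees with
$x$ on $c_\chi\cup b$. Hence $z\E f_\chi(\tilde x)$, and the preceding argument
gives $\rho'=\tilde x\rest c_{\chi'}$ as well. But $x$ and $\tilde x$ differ
at $i\in c_{\chi'}$.]

\medskip\noindent
\underline{Stage D}: The new relations.

Let $W'=(\delta+1)\times Y$, and identify the standard Borel space $J$ with a
Borel subset of $\{\delta\}\times Y$. Extend the functions and relations of
$\bs$ to $W'$ by our convention. Extend $\psi$ by the identity outside $Z$,
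and put $Z^+=Z\cup J$. Thus $Z^+$ is $E$-invariant, $Z^+=\psi^{-1}[J]$, and
$(*)_5$ holds with $Z^+$ in place of $Z$.

Let $\Phi'=\Phi\cup\{\psi\}$, and let $E'$ be the associated relation. On
$Z^+$ it is equality of $\psi$-values. On $W'\setminus Z^+$ it is $E$, and it
does not connect these two sets. So $E'$ is an equivalence relation. If
$z'\preceq z$ are in $Z$ and $\psi(z')=\psi(z)$, then $z'\E z$ by $(*)_4$.
This proves \ref{system}(2)(b).

A member of $J$ has at most one $\sqsubseteq$-predecessor with a given first
entry $\chi$. Let $\pi_\chi(z)$ be this predecessor if $z\in J$ and it exists,
and let $\pi_\chi(z)=z$ for all other $z\in W'$. Each $\pi_\chi$ is Borel. Put
\[
H'=H\cup\{\pi_\chi\circ\psi\circ h:\chi\text{ a cell},\ h\in H\},
\]
and let $\preceq'$ be the relation given by $E'$ and $H'$.
\begin{enumerate}
\item[$(*)_6$] $z'\preceq'z$ if and only if at least one of the following
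holds:
\begin{enumerate}
\item[(a)] $z'\preceq z$;
\item[(b)] $z'\in Z^+$ and $\psi(z')\sqsubseteq\psi(z^*)$ for some
$z^*\in Z^+$ with $z^*\preceq z$.
\end{enumerate}
\end{enumerate}
[Why? Suppose $z'$ is $E'$-equivalent to $h(z)$ or to $\pi_\chi(\psi(h(z)))$,
with $h\in H$. If $h(z)\notin Z^+$, these two points coincide and (a) holds.
Otherwise (b) holds with $z^*=h(z)$. Conversely, (a) clearly suffices. Given
(b), choose $h\in H$ with $z^*\E h(z)$, and let $\chi$ be the first entry of
$\psi(z')$. Then $\pi_\chi(\psi(h(z)))=\psi(z')$, which is $E'$-equivalent
to $z'$.]

By $(*)_5$ and $(*)_6$, if $z'\in Z^+$ and $z''\preceq'z'$, then $z''\in Z^+$
and $\psi(z'')\sqsubseteq\psi(z')$. Now suppose $z''\preceq'z'\preceq'z$. If
$(z',z)$ satisfies (b), then by the last sentence $(z'',z)$ satisfies (b) with
the same $z^*$. If $z'\preceq z$, then whichever of (a), (b) holds for
$(z'',z')$ also holds for $(z'',z)$. Hence $\preceq'$ is transitive. It
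includes $\preceq$.

For $x\in[q]$ and $\iota<2$ we have $f^\iota(x)\in Z$, and by $(*)_3$
\[
\psi(f^\iota(x))=(\chi_\iota,x\rest c_{\chi_\iota})
\]
for some cell $\chi_\iota$. One of the initial segments
$c_{\chi_0},c_{\chi_1}$ includes the other. So these two values of $\psi$ are
$\sqsubseteq$-comparable, and $f^0(x),f^1(x)$ are $\preceq'$-comparable.

\medskip\noindent
\underline{Stage E}: The new slaloms.

Only \ref{system}(1)(e) remains. For each cell $\chi$ fix $x_\chi\in D_\chi$.
Let $D^*_\chi$ be the compact set of those $x\in D_\chi$ which agree with
$x_\chi$ on $A_q\cap((a\setminus c_\chi)\times\omega)$. By resetting these
free variables, we see that every $x\in D_\chi$ agrees on $c_\chi\cup b$ with
some $x^*\in D^*_\chi$. For such a point $f_\chi(x)\E f_\chi(x^*)$.

For $t\in\cT$ define $t_\chi$ on $W'$ as follows. If $\psi(z)=(\chi,\rho)$, let
\[
t_\chi(z)(n)=\bigcup\{t(f_\chi(x))(n):x\in D^*_\chi,\ x\rest c_\chi=\rho\}.
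\]
For all other $z$ let $t_\chi(z)(n)=\emptyset$. For given $m,n$, the set of
$\rho$ for which $m$ belongs to this union is compact. Hence $t_\chi$ is Borel.
\begin{enumerate}
\item[$(*)_7$] $t_\chi$ is a slalom function.
\end{enumerate}
[Why? Let $t\circ f_\chi=r_l$. Given $n$, let $K\ge l$ be least with
$n\le2^K$. By (iii), for $x\in[q]$ the set $r_l(x)(n)$ depends only on
$x|n_K$, hence only on the values of $x$ at the $K$ variables in $A_q|n_K$.
If $x\in D^*_\chi$ and $x\rest c_\chi=\rho$, then all such values at
coordinates in $a$ are fixed. Each remaining variable has a coordinate in $b$,
and so has two possible values. Therefore, if $e$ is an exponent for $t$,
\[
|t_\chi(z)(n)|\le2^K(n+2)^e\le\max\{2^l,2n\}\,(n+2)^e\le(n+2)^{e+l+2}.]
\]

Let $\cT'$ consist of $\cT$ and all the $t_\chi$. Suppose $y\in Y$ and
$y\mathrel{E'}z$. If $z\notin Z^+$, then $y\E z$ and a member of $\cT$ works.
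Otherwise $y\in Z$ and $\psi(y)=\psi(z)=(\chi,\rho)$, say. There is
$x^*\in D^*_\chi$ with $x^*\rest c_\chi=\rho$ and $y\E f_\chi(x^*)$. For some
$t\in\cT$, the sequence $t(f_\chi(x^*))$ captures $y$, and then so does
$t_\chi(z)$. Thus $\bs'=(W',\Phi',H',\cT')$ is as required.
\end{proof}

\section{Counting the classes}

\begin{proof}[Proof of Theorem \ref{main}]
We force with $\bbP$. By \ref{cc} it preserves cofinalities and makes the
continuum $\lambda$.

A \emph{task} is a triple $(p,f^0,f^1)$, where $p\in\bbP$,
$u_p\subseteq2\times\omega_1$, and $f^0,f^1:X(A_p)\to Y$ are continuous. By CH
there are $\aleph_1$ tasks. Using \ref{chain} and \ref{glue}, choose in $\bV$
an increasing sequence $\langle\bs_\xi:\xi<\omega_1\rangle$ of systems such
that:
\begin{enumerate}
\item[$\boxplus_1$] for every task $(p,f^0,f^1)$ there are $\xi<\omega_1$ and
a thinning $q$ of $p$ such that $f^0(x),f^1(x)$ are
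$\preceq_{\bs_\xi}$-comparable for all $x\in[q]$.
\end{enumerate}
The same then holds without the restriction $u_p\subseteq2\times\omega_1$.
Indeed any $u_p$ can be mapped into $2\times\omega_1$ by an order embedding
preserving the two parts, and this carries $p$ and its thinnings to a
condition and its thinnings.

Write $E_\xi,\preceq_\xi,H_\xi,\cT_\xi$ for the objects attached to $\bs_\xi$.
Being a system, the order between systems, and the assertion about $q$ and
$\bs_\xi$ in $\boxplus_1$ are all $\Pi^1_1$ in the codes. So they remain true
in a generic extension $\bV[G]$. There define
\[
E=\bigcup_{\xi<\omega_1}(E_\xi\cap Y^2),\qquad
{\preceq}=\bigcup_{\xi<\omega_1}({\preceq_\xi}\cap Y^2).
\]
Then $E$ is an equivalence relation on $Y$, and $\preceq$ is a quasi-order
including $E$.
\begin{enumerate}
\item[$\boxplus_2$] Any two members of $Y$ are $\preceq$-comparable.
\end{enumerate}
[Why? Given two names, by \ref{read}(2) densely many $p$ force them to be
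$f^0(g_p),f^1(g_p)$ for some continuous $f^0,f^1$ from $\bV$. The thinning
given by $\boxplus_1$ forces them to be comparable.]
\begin{enumerate}
\item[$\boxplus_3$] $x,y\in Y$ are $E$-inequivalent if and only if, for some
$\xi<\omega_1$, they are $\preceq_\xi$-comparable and $E_\xi$-inequivalent.
\end{enumerate}
[Why? The ``only if'' direction is $\boxplus_2$. Conversely, such a pair is
inequivalent in all earlier systems by \ref{system}(2)(a), and in all later
systems by \ref{system}(2)(b).]

The definition of $E$ and $\boxplus_3$ give clause (b) of the theorem. Clause
(a) is the conjunction of the next two statements.
\begin{enumerate}
\item[$\boxplus_4$] $E$ has at most $\aleph_2$ classes.
\end{enumerate}
[Why? Fix $x\in Y$. For each $\xi$ and $h\in H_\xi$, the members of $Y$ which
are $E_\xi$-equivalent to $h(x)$ lie in a single $E$-class, if there are any.
So at most $\aleph_1$ classes are $\preceq$-below $x$. Suppose there are more
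than $\aleph_2$ classes, and choose $\aleph_2$ of them. Some class is below
none of the chosen ones. By $\boxplus_2$ it is above them all, a
contradiction.]
\begin{enumerate}
\item[$\boxplus_5$] The reals $y_\alpha$, for $\alpha<\omega_2$, are pairwise
$E$-inequivalent.
\end{enumerate}
[Why? If $\alpha<\beta$ and $y_\beta\mathrel{E_\xi}y_\alpha$, then
$t(y_\alpha)$ captures $y_\beta$ for some $t\in\cT_\xi$. This contradicts
\ref{escape}.]

For clause (c) assume $\bV=\bL$, and make the choices canonically. Code a
Borel function on $\delta\times Y$ by giving, for each basic clopen set in the
target and each copy of $Y$, a Borel code for the preimage in that copy. Code
a system by $\delta$ and three $\omega$-sequences of such codes. Code the
continuous functions in a task by their finite approximations. All these codes
are hereditarily countable, as are the conditions in tasks and their
thinnings.

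Choose codes for the $\bs_\xi$ by recursion. Start with the $<_\bL$-least code
of a system. At a limit take the least code of an upper bound. At step $\xi+1$
consider the $\xi$-th member of $\bL$. If it codes a task, take the least pair
consisting of a code of a system and a thinning as in \ref{glue}. Otherwise
keep the previous code.

The properties required of these codes are $\Pi^1_1$ relative to any
enumeration of the countable ordinals involved. By Mostowski absoluteness, they
are computed correctly by every transitive model of ZFC without power set in
which the codes are hereditarily countable. So they are $\Delta_1$ over
$\bL_{\omega_1}$. Taking $<_\bL$-least witnesses preserves this, and therefore
the sequence of codes is $\Sigma_1$-definable over $\bL_{\omega_1}$ without
parameters.

As $\aleph_1$ is preserved, this sequence is $\Sigma_1$-definable without
parameters over the hereditarily countable sets of $\bL[G]$. So is $E$, by its
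definition, and so is its complement, by $\boxplus_3$. A set of reals with
such a definition is lightface $\Sigma^1_2$ (see \cite[Ch.~25]{J}). Hence $E$
is $\Delta^1_2$.
\end{proof}

\begin{conclusion}\label{indep}
If ZFC is consistent, then each of the following is independent of
ZFC $+\ 2^{\aleph_0}>\aleph_2$:
\begin{enumerate}
\item[(a)] every $\mathbf\Pi^1_2$ equivalence relation with more than
$\aleph_1$ classes has a perfect set of pairwise inequivalent reals;
\item[(b)] every lightface $\Delta^1_2$ equivalence relation with more than
$\aleph_1$ classes has $2^{\aleph_0}$ classes.
\end{enumerate}
\end{conclusion}

\begin{proof}
Clause (a) implies clause (b), which fails in the extension of $\bL$ given by
\ref{main}. For the other direction we recall the known fact that
$\mathrm{MA}_{\aleph_1}$ implies (a). By Shoenfield's theorem the complement
of the relation is the projection of a tree $T$ on
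$\omega\times\omega\times\omega_1$. Suppose a Cohen condition forces that the
complement of this projection is not an equivalence relation. This is
witnessed by at most three reals, together with branches or rank functions for
the relevant sections of $T$. A filter containing that condition and meeting
$\aleph_1$ suitable dense sets interprets their names as such witnesses in
$\bV$, a contradiction. So \ref{hs} applies.
\end{proof}

\section{Concluding Remarks}

By the theorems of Silver and Burgess, the relation in \ref{main} can be
neither analytic nor coanalytic. Thus $\Delta^1_2$ is the lowest class of the
projective hierarchy in which such an example can occur. By \ref{hs}, each
co-$\aleph_1$-Suslin definition of it ceases to define an equivalence relation
when one Cohen real is added.

Our method gives no more than $\aleph_2$ classes. The comparability which
makes the complement of $E$ a $\Sigma^1_2$ set in $\boxplus_3$ is also what
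bounds the number of classes in $\boxplus_4$. We do not know the answer to the
following.

\begin{question}
Is it consistent that a $\mathbf\Pi^1_2$ equivalence relation has at least
$\aleph_3$ classes, but no perfect set of pairwise inequivalent reals?
\end{question}

\end{document}
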